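\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = blue, urlcolor = blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\Uqg}{U_q(\lieg)}
\newcommand{\Uqb}{U_q(\lieb)}
\newcommand{\Uqn}{U_q(\lien)}
\newcommand{\Uql}{U_q(\liel)}
\newcommand{\qnil}{\lien^q}
\newcommand{\qu}{\lieu^q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\mathrm{End}}
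\newcommand{\lspan}{\mathrm{span}}
\newcommand{\anti}{\mathsf{S}}
\newcommand{\calQ}{\mathcal{Q}}

\begin{document}

\title[Quantizations of the nilradical from the adjoint module]{Equivariant quantizations of the positive nilradical from the adjoint module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordering of the simple roots of a complex semisimple Lie algebra splits its positive nilradical into summands, each of which is a module over a Levi factor.
Matassa proved that, in the absence of components of type $F_4$, $E_7$ and $E_8$, each summand has a unique equivariant quantization which spans a left coideal together with the unit. He conjectured that the restriction is unnecessary.
We give a short proof of his theorem which does not depend on the type, and so also settles the conjecture.
The quantization is obtained by applying a Levi-invariant functional to the R-matrix of the quantum adjoint module.
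It is unique because root spaces are one-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A complex Lie algebra can be recovered from its enveloping algebra as the space of primitive elements.
This fails for the quantized enveloping algebra $\Uqg$ of a complex semisimple Lie algebra $\lieg$, whose generators are only skew-primitive.
A useful substitute for a space of primitive elements is a finite-dimensional one-sided coideal containing the unit.
When such a coideal is stable under a quantized Levi factor, it can serve as a tangent space for a quantum flag manifold.

Matassa \cite{matassa} constructed coideals of this kind which quantize the positive nilradical $\lien \subset \lieg$.
His argument proceeds one graded component at a time and reaches degree three, whereas $E_8$ has components up to degree six.
Here we obtain all the components at once from a single formula.

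\subsection{Setting}

Let $\Pi = \{ \alpha_1, \dots, \alpha_r \}$ be the simple roots of $\lieg$, and fix a chain
\begin{equation}
\label{eq:chain}
\emptyset = S_1 \subset \cdots \subset S_r \subset S_{r + 1} = \Pi, \qquad S_{k + 1} = S_k \sqcup \{ \alpha_{i_k} \}.
\end{equation}
Let $\liel_k$ be the Levi factor with simple roots $S_k$.
Let $\lien_k$ be the sum of the root spaces for the positive roots which lie in the span of $S_{k + 1}$ but not in that of $S_k$.
Then $\lien = \lien_1 \oplus \cdots \oplus \lien_r$, and $\lien_k$ is an $\liel_k$-module graded by the coefficient of $\alpha_{i_k}$.

As in \cite{matassa}, the ground field $\Bbbk$ is either $\mathbb{C}(q)$, or $\mathbb{C}$ with $q$ transcendental.
We write $\Uqn$ and $\Uqb$ for the positive and Borel parts of $\Uqg$, and $\triangleright$ for the left adjoint action.
The following combines Problems 1.1 and 1.2 of \cite{matassa}.

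\begin{problem}
\label{prob:main}
For each $k$, find a finite-dimensional subspace $\qnil_k \subset \Uqn$ such that:
\begin{itemize}
\item[(Q1)] $\qnil_k$ is a $U_q(\liel_k)$-module under $\triangleright$ which corresponds to the $\liel_k$-module $\lien_k$, that is, it has the same character;
\item[(Q2)] its component $\qnil_{k, n}$ of degree $n$ lies in the $n$-fold product $(\qnil_{k, 1})^n$, for all $n \geq 1$;
\item[(Q3)] $\Delta(\Bbbk \oplus \qnil_k) \subset \Uqb \otimes (\Bbbk \oplus \qnil_k)$.
\end{itemize}
\end{problem}

\subsection{Results}

We prove the following.

\begin{theorem}
\label{thm:intro}
For every complex semisimple Lie algebra $\lieg$ and every chain \eqref{eq:chain}, there is a unique subspace $\qnil = \qnil_1 \oplus \cdots \oplus \qnil_r \subset \Uqn$ whose summands satisfy \textup{(Q1)}, \textup{(Q2)} and \textup{(Q3)}.
Moreover \textup{(Q2)} is a consequence of \textup{(Q1)} and \textup{(Q3)}.
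\end{theorem}

For $\lieg$ without components of type $F_4$, $E_7$ and $E_8$, the first assertion is \cite[Theorem 1.4]{matassa}. In general it is \cite[Conjecture 1.5]{matassa}.
The application to covariant differential calculi in \cite[Theorem 1.6]{matassa} inherits its restriction on the type from this statement; we do not revisit that application.

The proof reduces to a maximal Levi factor $\liel$ of a simple Lie algebra.
The quantum adjoint module $V$ already contains a $\Uql$-module with the required character, namely its part of positive degree.
We move this part into $\Uqn$ by the map
\[
\phi(v) = (\lambda \otimes \id) \big( R (v \otimes 1) \big),
\]
where $R$ is the R-matrix and $\lambda$ is a $\Uql$-invariant functional on $V$.
One axiom of the R-matrix says that $\phi$ is equivariant, and another says that its image is a coideal.
For uniqueness, a lowest weight vector of degree $n$ is determined by one skew derivative, which (Q3) confines to a line in degree $n - 1$.

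\subsection{Existing literature}

The only earlier proof known to us is that of \cite{matassa}.
It selects each $\qnil_{k, n}$ inside a tensor power of $\qnil_{k, 1}$, and computes its coproduct by transmutation and a braided shuffle formula.
In degree three it also needs specialization at $q = 1$, eigenvalues of the braiding, and a computer check of tensor product multiplicities for the exceptional types.
None of these steps occurs below, and we use no result of \cite{matassa}.
Our inputs from quantum group theory are three textbook facts, stated in Section \ref{sec:quantum}.

Tangent spaces spanned by Lusztig's root vectors appear in \cite{heko} for irreducible flag manifolds and in \cite{obuachalla-somberg} for full flag manifolds of type $A$.
Carotenuto, Hohlweg and Papi \cite{chp} classify the reduced decompositions of the longest Weyl group element whose root vectors span a tangent space. They find none in types $G_2$, $F_4$ and $E_8$.

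The tools we use are well known.
The elements $\phi(v)$ are $L$-functionals in the sense of \cite{frt}, see also \cite[Section 10.1.3]{klsc}.
The behaviour of such functionals under the coproduct and the adjoint action is exploited by Kolb \cite{kolb} for quantum symmetric pairs.
Yakimov \cite{yakimov} contracts the R-matrix with matrix coefficients to describe quantum Schubert cells, and the quantum adjoint module underlies the quantum Lie algebras of Delius and Gould \cite{delius-gould}.
Our proof of (Q2) is the usual argument with Radford's projection \cite{radford}, which shows that parabolic coinvariants are generated in degree one; compare \cite{grabowski}.
What we add is the choice of the pair $(V, \lambda)$ as a solution of Problem \ref{prob:main}, and the uniqueness argument.

\subsection{Organization}

Sections \ref{sec:classical} and \ref{sec:quantum} collect the classical and quantum facts we need.
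Section \ref{sec:existence} constructs the quantization.
Section \ref{sec:coideal} derives (Q2) and uniqueness from the coideal property, and completes the proof of Theorem \ref{thm:intro}.
Section \ref{sec:G2} compares the outcome with Matassa's formulas for $G_2$.

\section{Classical preliminaries}
\label{sec:classical}

From here until Section \ref{subsec:main} we assume that $\lieg$ is simple, and we fix a simple root $\alpha_s$.
Let $\lieh$ be the Cartan subalgebra, $e_i$ and $f_i$ the Chevalley generators, and $\theta$ the highest root.
The \emph{degree} of an element of the root lattice is its coefficient of $\alpha_s$, and its \emph{height} is the sum of all its coefficients.
The degree defines a grading of $\lieg$.
We denote the part of degree zero by $\liel$, and the part of positive degree by $\lieu = \bigoplus_{n \geq 1} \lieu_n$.
Thus $\liel$ is the Levi factor with simple roots $\Pi \setminus \{ \alpha_s \}$, and $\lieu$ is the corresponding nilradical.

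\begin{lemma}
\label{lem:classical}
The following hold.
\begin{enumerate}
\item The $\liel$-module $\lieg$ has a trivial direct summand.
\item The $\liel$-module $\lieu_1$ is simple, with lowest weight $\alpha_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\lieg$ is completely reducible, and the line $\bigcap_{i \neq s} \ker \alpha_i \subset \lieh$ is a trivial submodule.

(2) The quotient of $\lien$ by the ideal generated by $e_s$ is generated in degree zero, so this ideal contains $\lieu_1$.
Hence $\lieu_1$ is spanned by brackets $[e_{j_1}, [ \dots, [e_{j_m}, e_s] \dots ]]$ with all $j_a \neq s$.
Since $[f_i, e_s] = 0$ for $i \neq s$, it is a finite-dimensional module generated by a lowest weight vector, and therefore simple.
\end{proof}

\section{Quantum preliminaries}
\label{sec:quantum}

This section fixes conventions, which are those of \cite{jantzen} and \cite{matassa}, and states the results we quote.

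\subsection{Quantized enveloping algebras}

The Hopf algebra $\Uqg$ has generators $E_i$, $F_i$, $K_i^{\pm 1}$, counit $\varepsilon$, antipode $\anti$, and coproduct
\[
\Delta(E_i) = E_i \otimes 1 + K_i \otimes E_i, \quad
\Delta(F_i) = F_i \otimes K_i^{-1} + 1 \otimes F_i, \quad
\Delta(K_i) = K_i \otimes K_i.
\]
We put $q_i = q^{(\alpha_i, \alpha_i) / 2}$, and $K_\mu = \prod_i K_i^{m_i}$ for $\mu = \sum_i m_i \alpha_i$.
The subalgebras generated by the $E_i$ and by the $F_i$ are $U^+ = \Uqn$ and $U^-$, with weight spaces $U^\pm_\mu$.
The Hopf subalgebra $\Uql$ is generated by all the $K_j^{\pm 1}$ and by the $E_i$, $F_i$ with $i \neq s$.
The adjoint action $x \triangleright y = x_{(1)} y \anti(x_{(2)})$ makes $\Uqg$ a module algebra over itself, and
\[
E_i \triangleright y = E_i y - K_i y K_i^{-1} E_i, \qquad
F_i \triangleright y = (F_i y - y F_i) K_i.
\]

Finite-dimensional modules of type 1 over $\Uqg$ or $\Uql$ are completely reducible. The simple ones are classified by their highest weights and have the classical characters \cite[Chapter 5]{jantzen}.
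Thus a quantum module and a classical module with equal characters have matching simple summands.
Each simple module has a unique lowest weight vector up to scalars, and is generated by it.

\subsection{The R-matrix}

Let $V$ be a finite-dimensional $\Uqg$-module of type 1 with weights in the root lattice.
We regard elements of $\Uqg \otimes \Uqg$ as elements of $\End(V) \otimes \Uqg$, which acts on $V \otimes \Uqg$ from the left.
Define $\kappa$ in this algebra by $\kappa(v \otimes u) = v \otimes K_\mu u$ for $v \in V_\mu$.
There are elements $\calQ_\nu \in U^-_{-\nu} \otimes U^+_\nu$, with
\[
\calQ_0 = 1 \otimes 1, \qquad \calQ_{\alpha_i} = (q_i - q_i^{-1}) F_i \otimes E_i,
\]
such that $R = \kappa \sum_{\nu \geq 0} \calQ_\nu \in \End(V) \otimes \Uqb$ satisfies
\begin{gather}
\label{eq:R1}
R \, \Delta(x) = \Delta^\op(x) \, R \quad \text{for } x \in \Uqg, \\
\label{eq:R2}
(\id \otimes \Delta)(R) = R_{13} R_{12}.
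\end{gather}
Only finitely many $\calQ_\nu$ act non-trivially on $V$, so no completion is involved.
In the notation of \cite[Sections 7.1--7.4]{jantzen} we have $R = \kappa \Theta^{-1}$, where $\Theta$ is the quasi R-matrix. The two identities are rearrangements of
\[
\Delta(x) \Theta = \Theta \kappa^{-1} \Delta^\op(x) \kappa, \qquad
(\id \otimes \Delta)(\Theta) = \Theta_{12} \kappa_{12}^{-1} \Theta_{13} \kappa_{12}.
\]

\subsection{Skew derivations}

For $x \in U^+_\mu$ define $\partial_i(x) \in U^+_{\mu - \alpha_i}$ by
\begin{equation}
\label{eq:derivations}
\Delta(x) = K_\mu \otimes x + \sum_i E_i K_{\mu - \alpha_i} \otimes \partial_i(x) + \cdots,
\end{equation}
where the first legs of the omitted terms have weights of height at least two.
These are the maps $r'_{\alpha_i}$ of \cite[Section 6.14]{jantzen}, and they have the following properties.
\begin{itemize}
\item[(D1)] We have $(q_i - q_i^{-1}) (x F_i - F_i x) \in - K_i^{-1} \partial_i(x) + U^+ K_i$, by \cite[Lemma 6.17]{jantzen}.
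By the triangular decomposition, $F_i \triangleright x = 0$ therefore implies $\partial_i(x) = 0$.
\item[(D2)] If $\mu \neq 0$ and $\partial_i(x) = 0$ for all $i$, then $x = 0$.
This expresses the non-degeneracy of the pairing between $U^-$ and $U^+$; see \cite[Sections 6.14--6.18]{jantzen} or \cite[Lemma 1.2.15]{lusztig}.
\end{itemize}

\section{Existence of the quantization}
\label{sec:existence}

In this section and the next, conditions (Q1)--(Q3) on a subspace $\qu \subset U^+$ are understood with $(\liel, \lieu)$ in place of $(\liel_k, \lien_k)$.
We now construct a subspace satisfying (Q1) and (Q3).

\subsection{A map on the adjoint module}

Let $V$ be the simple $\Uqg$-module of highest weight $\theta$, which has the character of $\lieg$.
The sum $V^+$ of its weight spaces of positive degree is a $\Uql$-submodule with the character of $\lieu$.
By Lemma \ref{lem:classical}(1) there is a non-zero functional $\lambda \colon V \to \Bbbk$ such that
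\[
\lambda(x v) = \varepsilon(x) \lambda(v) \quad \text{for } x \in \Uql, \ v \in V.
\]
In particular $\lambda$ vanishes on $V_\mu$ for $\mu \neq 0$, and on $F_i V$ for $i \neq s$.
Define
\[
\phi \colon V \to \Uqb, \qquad \phi(v) = (\lambda \otimes \id) \big( R (v \otimes 1) \big).
\]

\begin{proposition}
\label{prop:phi}
The map $\phi$ has the following properties.
\begin{enumerate}
\item $\phi(V_\mu) \subset U^+_\mu$, $\phi = \lambda$ on $V_0$, and $\phi(V) = \Bbbk \oplus \phi(V^+)$.
\item $\phi(x v) = x \triangleright \phi(v)$ for $x \in \Uql$ and $v \in V$.
\item $\Delta(\phi(V)) \subset \Uqb \otimes \phi(V)$.
\item If $v$ is a weight vector with $\phi(v) = 0$, then $\phi(F_i v) = 0$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $v \in V_\mu$. Since $\lambda$ is supported in weight zero, we have
\[
\phi(v) = (\lambda \otimes \id) \big( \calQ_\mu (v \otimes 1) \big) \in U^+_\mu,
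\]
where $\calQ_\mu = 0$ unless $\mu \geq 0$.
For $\mu = 0$ this gives $\phi(v) = \lambda(v)$.
If $\mu > 0$ has degree zero, then $U^-_{-\mu}$ is spanned by non-empty products of the $F_i$ with $i \neq s$, so $\phi(v) = 0$.

(2) Evaluate \eqref{eq:R1} on $v \otimes 1$ and apply $\lambda \otimes \id$.
By the invariance of $\lambda$ we get $\phi(x_{(1)} v) x_{(2)} = x \phi(v)$ for all $x \in \Uql$. Hence
\[
x \triangleright \phi(v) = x_{(1)} \phi(v) \anti(x_{(2)}) = \phi(x_{(1)} v) x_{(2)} \anti(x_{(3)}) = \phi(x v).
\]

(3) Write $R(v \otimes 1) = \sum_a v_a \otimes b_a$ with $b_a \in \Uqb$.
Evaluating \eqref{eq:R2} on $v \otimes 1 \otimes 1$ and applying $\lambda$ to the first leg gives
\begin{equation}
\label{eq:coproduct}
\Delta(\phi(v)) = \sum_a b_a \otimes \phi(v_a).
\end{equation}

(4) For $v \in V_\mu$, the part of \eqref{eq:coproduct} whose first leg has weight $\alpha_i$ comes from $\kappa \calQ_{\alpha_i}$. It equals $(q_i - q_i^{-1}) K_{\mu - \alpha_i} E_i \otimes \phi(F_i v)$, and it vanishes if $\phi(v) = 0$.
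\end{proof}

\subsection{Injectivity}

It remains to see that no part of $V^+$ is lost under $\phi$.

\begin{proposition}
\label{prop:existence}
The map $\phi$ is injective on $V^+$. Hence $\qu = \phi(V^+)$ satisfies \textup{(Q1)} and \textup{(Q3)}.
\end{proposition}

\begin{proof}
The kernel of $\phi$ is spanned by weight vectors.
Suppose it contains a non-zero $v \in V_\beta$ with $\beta$ of positive degree, and take such a $\beta$ of minimal height.
By Proposition \ref{prop:phi}(4) all the $F_i v$ lie in the kernel, so minimality gives $F_i v = 0$ for $i \neq s$.

If $\beta$ has degree at least two, minimality also gives $F_s v = 0$.
This is impossible, because the lowest weight of $V$ is $- \theta$.

So $\beta$ has degree one, and $v$ is a lowest weight vector for $\Uql$ in the degree-one part of $V$.
By Lemma \ref{lem:classical}(2) we have $\beta = \alpha_s$, so $v$ spans $V_{\alpha_s}$.
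Since $\lambda(F_s v) = \phi(F_s v) = 0$, the functional $\lambda$ vanishes on $F_i V_{\alpha_i}$ for every $i$.
These subspaces span $V_0$, because $V = U^- V_\theta$ and $\theta \neq 0$.
Thus $\lambda = 0$, a contradiction.

The second assertion now follows from parts (1)--(3) of Proposition \ref{prop:phi}.
\end{proof}

\section{Consequences of the coideal property}
\label{sec:coideal}

Let $\qu = \bigoplus_{n \geq 1} \qu_n \subset U^+$ be any subspace satisfying (Q1) and (Q3), and put $\qu_0 = \Bbbk$.
We show that it satisfies (Q2), and that it is the only such subspace.

\subsection{Products}

The first statement comes from Radford's projection.

\begin{proposition}
\label{prop:products}
We have $\qu_n \subset (\qu_1)^n$ for all $n \geq 1$.
\end{proposition}

\begin{proof}
Let $\pi$ be the projection of $\Uqb$ onto its part of degree zero. It is an algebra map which kills $E_s$ and fixes the other generators.
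Put $P(x) = x_{(1)} \anti(\pi(x_{(2)}))$.
Then $P(x y) = x_{(1)} P(y) \anti(\pi(x_{(2)}))$, so that
\[
P(1) = 1, \qquad P(E_s y) = E_s P(y), \qquad P(E_i y) = E_i \triangleright P(y) \quad (i \neq s).
\]
We have $E_s \in \qu_1$, since $U^+_{\alpha_s} = \Bbbk E_s$. Each power $(\qu_1)^n$, including $(\qu_1)^0 = \Bbbk$, is stable under $\Uql$.
By induction on the length, $P$ sends every monomial of degree $n$ in the $E_j$ into $(\qu_1)^n$.

Now let $x \in \qu_n$.
By (Q3) and the counit axiom, $\Delta(x) \in x \otimes 1 + \Uqb \otimes \qu$.
As $\pi(\qu) = 0$, we obtain $x = P(x) \in (\qu_1)^n$.
\end{proof}

\subsection{Uniqueness}

Each component can be recovered from the preceding one.

\begin{proposition}
\label{prop:recursion}
Let $n \geq 1$, and let $\beta$ be the lowest weight of a simple summand of $\lieu_n$. Then
\begin{equation}
\label{eq:recursion}
\qu \cap U^+_\beta = \{ x \in U^+_\beta : \partial_i(x) = 0 \text{ for } i \neq s, \ \partial_s(x) \in \qu_{n - 1} \}.
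\end{equation}
\end{proposition}

\begin{proof}
By (Q1) the left-hand side is a line, spanned by a lowest weight vector $x$ for $\Uql$.
By (D1) we have $\partial_i(x) = 0$ for $i \neq s$, while (Q3) and \eqref{eq:derivations} give $\partial_s(x) \in \qu_{n - 1}$.
So this line lies in the right-hand side.
By (D2), the map $\partial_s$ embeds the right-hand side into $\qu_{n - 1} \cap U^+_{\beta - \alpha_s}$.
The latter has dimension at most one, since $\qu_0 = \Bbbk$ and root spaces are one-dimensional.
\end{proof}

\begin{corollary}
\label{cor:uniqueness}
At most one subspace of $U^+$ satisfies \textup{(Q1)} and \textup{(Q3)}.
\end{corollary}

\begin{proof}
The $\Uql$-module $\qu_n$ is generated by its lowest weight vectors, and \eqref{eq:recursion} determines these from $\qu_{n - 1}$. The claim follows by induction, starting from $\qu_0 = \Bbbk$.
\end{proof}

\subsection{Main result}
\label{subsec:main}

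We return to a semisimple Lie algebra $\lieg$ with a chain \eqref{eq:chain}.

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Fix $k$ and put $s = i_k$.
Let $J$ be the connected component of $\alpha_s$ in the Dynkin diagram of $S_{k + 1}$, and let $\lieg_J \subset \lieg$ be the corresponding simple subalgebra.
Roots have connected support, so $\lien_k$ is the nilradical $\lieu$ attached to $\lieg_J$ and $\alpha_s$ in Section \ref{sec:classical}.

For weight reasons, a subspace with the character of $\lien_k$ lies in the positive part $U^+_J$ of the Hopf subalgebra $U_q(\lieg_J) \subset \Uqg$.
The weight spaces of $U^+_J$ are the same for $\lieg_J$ as for $\lieg$.
The generators of $U_q(\liel_k)$ outside $U_q(\lieg_J)$ impose no further condition. Indeed, the $K_j$ act by scalars on weight spaces, and for $\alpha_j \in S_k \setminus J$ the elements $E_j$ and $F_j$ act by zero on $U^+_J$, because $\alpha_j$ is orthogonal to $J$.
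Hence conditions (Q1)--(Q3) for $\qnil_k$ are the same as those for $\qu$ in $U_q(\lieg_J)$.

By Proposition \ref{prop:existence} and Corollary \ref{cor:uniqueness}, exactly one subspace $\qnil_k$ satisfies (Q1) and (Q3). By Proposition \ref{prop:products} it also satisfies (Q2).
The sum of the $\qnil_k$ is direct, since their sets of weights are disjoint.
\end{proof}

\section{The example of \texorpdfstring{$G_2$}{G2}}
\label{sec:G2}

This section is not needed for the proof. It shows how \eqref{eq:recursion} produces explicit elements, using the rule
\[
\partial_i(x y) = \partial_i(x) y + q^{(\alpha_i, \mu)} x \partial_i(y), \qquad x \in U^+_\mu,
\]
which follows from \eqref{eq:derivations}.

Let $\lieg = G_2$, with $(\alpha_1, \alpha_1) = 2$ and $(\alpha_1, \alpha_2) = -3$, and take $s = 1$.
The modules $\lieu_1$, $\lieu_2$, $\lieu_3$ have dimensions $2$, $1$, $2$ and lowest weights $\alpha_1$, $2 \alpha_1 + \alpha_2$, $3 \alpha_1 + \alpha_2$.
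Put
\[
y = E_2 \triangleright E_1 = E_2 E_1 - q^{-3} E_1 E_2, \quad
x_2 = y E_1 - q^3 E_1 y, \quad
x_3 = x_2 E_1 - q E_1 x_2.
\]
We have $\partial_1(y) = 0$ and $\partial_2(y) = (1 - q^{-6}) E_1$. From these we get
\[
\partial_2(x_2) = \partial_2(x_3) = 0, \qquad
\partial_1(x_2) = (q^{-1} - q^3) y, \qquad
\partial_1(x_3) = (q^{-1} - q^3) x_2.
\]
Proposition \ref{prop:recursion} now gives
\[
\qu_1 = \lspan \{ E_1, y \}, \qquad
\qu_2 = \lspan \{ x_2 \}, \qquad
\qu_3 = \lspan \{ x_3, E_2 \triangleright x_3 \}.
\]
These are the elements found by means of the braiding in \cite[Section 8]{matassa}.

\end{document}
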